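\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\title{Apolarity and non-special cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \C {\mathbb C}
\newcommand \F {\mathbb F}
\renewcommand \P {\mathbb P}
\newcommand \Q {\mathbb Q}
\newcommand \Z {\mathbb Z}
\newcommand \cC {\mathcal C}
\newcommand \cO {\mathcal O}
\newcommand \one {\mathbf 1}

\newcommand \prim {\textup{prim}}
\newcommand \pure {\textup{pure}}
\newcommand \et {\textup{\'et}}
\newcommand \Vap {\textit{V-ap}}
\newcommand \IR {\textit{IR}}
\newcommand \rkthree {\textit{rk3}}
\newcommand \copl {\textit{copl}}

\DeclareMathOperator \Sym {Sym}
\DeclareMathOperator \Res {Res}
\DeclareMathOperator \Fil {Fil}
\DeclareMathOperator \End {End}
\DeclareMathOperator \Gal {Gal}
\DeclareMathOperator \Hdg {Hdg}
\DeclareMathOperator \ord {ord}

\newtheorem {thm} {Theorem}
\newtheorem {prop} {Proposition} [section]

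\begin{document}

\begin{abstract}
Addington and Auel used point counts to exhibit a non-special cubic
fourfold over $\Q$ that is apolar to a Veronese surface.  We give
examples, verified by hand, that have no Hodge endomorphisms besides
scalars and are sums of seven cubes, the fewest possible.  Each lies on
all four of Ranestad and Voisin's divisors at once.  We then determine,
for an arbitrary subscheme $Z$, when the very general cubic apolar to
$Z$ is special.  It follows that exactly two Noether--Lefschetz divisors
can be defined by apolarity, namely $\cC_8$ and $\cC_{12}$, and that
none can be defined by apolarity to reduced subschemes.  We also prove
a Noether--Lefschetz theorem for apolar hypersurfaces of higher degree
and dimension.
\end{abstract}

\maketitle

\section{Introduction}

Ranestad and Voisin \cite{rv} studied four divisors in the moduli space
of smooth complex cubic fourfolds that arise from sums of powers, and
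compared them with the Noether--Lefschetz divisors of Hassett
\cite{hassett}.  The latter are the irreducible components
$\cC_8, \cC_{12}, \cC_{14}, \dotsc$ of the locus of \emph{special}
cubics, meaning those with a non-zero Hodge class in
$H^4_\prim(X,\Q)$.  The general member of $\cC_8$ contains a plane, and
that of $\cC_{12}$ a cubic scroll.

All four divisors can be described by apolarity.  Let $\check\P^5$ be
the projective space of linear forms in $y_0,\dotsc,y_5$, whose
homogeneous coordinates are the operators
$\partial_0,\dotsc,\partial_5$.  A cubic form $f$ is \emph{apolar} to a
closed subscheme $Z \subset \check\P^5$ if the saturated ideal of $Z$
annihilates $f$.  For reduced $Z$, this says that $f$ is a linear
combination of cubes $\ell^3$ with $\ell \in Z$.  Letting $Z$ range over
Veronese surfaces, over quartic scrolls, over unions of a hyperplane and
a plane, or over sets of ten points of which four are coplanar, and then
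taking closures, one obtains $D_\Vap$, $D_\IR$, $D_\rkthree$, and
$D_\copl$.  The cubics apolar to a fixed Veronese surface are the forms
$m^\vee(g)$, where $g$ is a ternary sextic and $m^\vee$ is dual to the
multiplication $\Sym^3 \Sym^2 \C^3 \to \Sym^6 \C^3$.

That $D_\Vap$ is not a Noether--Lefschetz divisor was proved in
\cite{rv}.  Addington and Auel \cite[Thm.~1]{aa} sharpened this by
finding a sextic $g$ over $\Q$ for which $m^\vee(g)$ is non-special, and
they found non-special cubics in $D_\IR$ and in $D_\rkthree$ as well.
Costa, Harvey, and Kedlaya \cite[Example~8.1]{chk} found one in
$D_\copl$, and Marquand and Viktorova \cite{mv_sections} have treated
five divisors of another kind.  Each of these examples rests on a
computer calculation of a zeta function, made separately for each
divisor.

Our first result gives cubics that serve for all four divisors
simultaneously, and have a stronger property than being non-special.
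The proof needs no computer.

\begin{thm} \label{thm1}
Let $t$ be a non-zero rational number with denominator prime to $7$, let
\begin{multline*}
g_t = 6 x_0^5 x_2 + 42 x_1^5 x_2 + 20 x_0^3 x_1^3
+ 630 x_0^2 x_1^2 x_2^2 \\
+ 1470 x_0 x_1 x_2^4 + 49 t (x_0 + x_1)^6,
\end{multline*}
and let $X_t$ be the cubic fourfold cut out by $m^\vee(g_t)$.
\begin{enumerate}
\item[(a)] $X_t$ is smooth, and every endomorphism of the Hodge structure
$H^4_\prim(X_t,\Q)$ is a scalar.  In particular $X_t$ is not special.
\item[(b)] Over $\C$, the equation of $X_t$ is a sum of seven cubes.  It
is apolar to a projective translate of every irreducible variety
spanning $\check\P^5$, and
\[ X_t \in D_\Vap \cap D_\IR \cap D_\rkthree \cap D_\copl. \]
\end{enumerate}
\end{thm}

\noindent Seven is optimal, since a smooth sum of six cubes is the
Fermat cubic, which contains planes.  By Zarhin's theorem \cite{zarhin},
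part (a) means that the Hodge group of $X_t$ is the whole special
orthogonal group.  By the recent work \cite{kkpy}, in the form given in
\cite[Prop.~5.1]{bfgmp}, it also implies that $X_t$ is irrational.

Addington and Auel observed that cubics produced by apolarity seem to be
unlike Hassett's.  We can say exactly how far this goes, with no
hypothesis on $Z$.  Call $Z$ \emph{split of type $(a,b)$} if it is a
subscheme of the union of two disjoint linear spaces $\P^{a-1}$ and
$\P^{b-1}$ that together span the ambient space.  Among cubic scrolls we
include the cone over a twisted cubic.

\begin{thm} \label{thm2}
Let $Z \subset \check\P^5$ be any closed subscheme to which some smooth
cubic is apolar, and let $X$ be a very general cubic apolar to $Z$.
Then $X$ is special if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $Z$ is split of type $(2,4)$ or $(3,3)$.
\item[(b)] For some point $\ell \in Z$, the hyperplane section
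$X \cap \{\ell = 0\}$ contains a plane or a cubic scroll.
\end{enumerate}
If the support of $Z$ spans $\check\P^5$, and in particular if $Z$ is
reduced, then $X$ is special if and only if \textup{(a)} holds.
\end{thm}

Say that a divisor in the moduli space is \emph{defined by apolarity} if
there is a collection of subschemes such that the divisor is the Zariski
closure of the set of smooth cubics apolar to at least one of them.

\begin{thm} \label{thm3}
The Noether--Lefschetz divisors defined by apolarity are exactly $\cC_8$
and $\cC_{12}$.  No Noether--Lefschetz divisor is defined by apolarity
to reduced subschemes.
\end{thm}

The phenomenon is not confined to cubic fourfolds.

\begin{thm} \label{thm4}
Let $n \ge 2$ be even, let $d \ge 3$, and suppose $(n,d) \ne (2,3)$.
Let $Z \subset \check\P^{n+1}$ be a closed subscheme that is not split,
to which some smooth hypersurface of degree $d$ is apolar, and let $X$
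be a very general such hypersurface.  Then every Hodge class in
$H^n(X,\Q)$ is supported on finitely many hyperplane sections
$X \cap \{\ell = 0\}$ with $\ell \in Z$.  If the support of $Z$ spans
$\check\P^{n+1}$, then $H^n_\prim(X,\Q)$ contains no non-zero Hodge
class.
\end{thm}

To prove Theorem \ref{thm1}, we reduce modulo 7 to the Fermat cubic and
show that none of its twenty independent primitive algebraic classes,
nor any combination of them, survives in characteristic zero.
Obstructions to lifting have been used in this way by Elsenhans and
Jahnel \cite{ej}, Maulik and Poonen \cite{mp}, and Costa and Sert\"oz
\cite{cs}.  Here we arrange that the Fermat model exists only over an
extension of $\Q_7$ of degree 60, which leaves room for twenty periods
to be linearly independent.  The criterion is in \S\ref{sec:crys} and
the calculation in \S\ref{sec:equations}.

Theorems \ref{thm2}, \ref{thm3}, and \ref{thm4} are proved in
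\S\ref{sec:general}, independently of Theorem \ref{thm1}.  The main tool
is a description, given in \S\ref{sec:square}, of the endomorphisms that
commute with the monodromy of the apolar family.  We obtain it from the
fiber square of that family, an idea borrowed from Voisin's method of
spreading \cite{voisin} and Katz's method of moments \cite{katz}.  In
\S\ref{sec:remarks} we discuss rational points and the limits of these
results.

Noether--Lefschetz theorems for incomplete linear systems have been
proved by Otwinowska and Saito \cite{os}, Di Gennaro and Franco
\cite{dgf}, and Brevik and Nollet \cite{bn}, among others.  They concern
hypersurfaces of sufficiently high degree containing a fixed subscheme.
In our setting the degree can be 3, and the linear system can have as
few as seven independent members when $n=4$.

\section{Adaptation of the crystalline obstruction}
\label{sec:crys}

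Fix a prime $p \equiv 1 \pmod 3$, and normalize valuations by
$\ord(p) = 1$.  Put
\[ F = v_0^3 + \dotsb + v_5^3, \qquad
\Omega = \sum (-1)^i v_i\, dv_0 \dotsm \widehat{dv_i} \dotsm dv_5, \]
and let $D$ be the primitive middle de Rham cohomology of the Fermat
cubic $F = 0$ over $\Q_p$.  For a multi-index $a$ with $|a| = 3k$, put
\[ [a] = (k+1)!\, \Res \frac{v^a\, \Omega}{F^{k+2}} \in D. \]
Write $\one_I$ for the indicator vector of $I \subset \{0,\dotsc,5\}$.
Griffiths' reduction of pole order \cite{griffiths} gives
\begin{equation} \label{reduction}
[a + 3 \cdot \one_{\{i\}}] = \frac{a_i+1}{3}\, [a],
\qquad [a] = 0 \ \text{ if some } a_i = 2,
\end{equation}
and the 22 classes $e_I = [\one_I]$ with $|I| \in \{0,3,6\}$ are a basis
of $D$.  Thus $[a]$ is a $\Z[\frac13]$-multiple of $e_I$ if
$a \equiv \one_I \pmod 3$, and is zero if there is no such $I$.  We
abbreviate the basis vectors with $|I| = 0$ and $|I| = 6$ to $e_+$ and
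$e_-$, and call the other twenty the \emph{middle} ones.  The vector
$e_+$ spans $\Fil^3 D$.

Let $K$ be a finite extension of $\Q_p$, and let $E$ be a cubic form
with coefficients in $p\cO_K$.  Define $P_I \in K$ by
\begin{equation} \label{periods}
\sum_{k \ge 0} (-1)^k (k+1) \Res \frac{E^k\, \Omega}{F^{k+2}}
= \sum_I P_I\, e_I.
\end{equation}
By \eqref{reduction}, the coordinates of the $k$th term lie in
$(p^k/k!)\,\cO_K$.  Hence the series converges and
$P_\emptyset \equiv 1 \pmod p$.

\begin{prop} \label{criterion}
Let $X$ be a cubic fourfold over $\Q$ that becomes isomorphic over $K$
to $F + E = 0$.  Suppose that the twenty numbers $P_I$ with $|I| = 3$
are linearly independent over $\Q_p$.  Then every endomorphism of
\[ V = H^4_{\et,\prim}(X_{\bar K}, \Q_p) \]
that commutes with an open subgroup of $\Gal(\bar K/K)$ is a scalar, and
so is every endomorphism of the Hodge structure $H^4_\prim(X_\C,\Q)$.
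\end{prop}

\begin{proof}
The model $F + E = 0$ is smooth over $\cO_K$, as its special fiber is
the Fermat cubic.  Identify $D$ with the primitive crystalline
cohomology of the Fermat cubic over $\F_p$, with $p$ inverted, and let
$\varphi$ be its Frobenius.

We first describe $\varphi$.  It commutes with the group
$\mu_3^6 \rtimes S_6$, which is defined over $\Z_p$.  The $e_I$ are
eigenvectors of $\mu_3^6$ with distinct characters, so
$\varphi(e_I) = \alpha_I e_I$ for some $\alpha_I \in \Q_p$.  As $S_6$
permutes the middle eigenlines transitively, their eigenvalues agree.
Frobenius is divisible by $p^3$ on $\Fil^3$ \cite{mazur}, so
$\ord(\alpha_+) \ge 3$.  The cup product pairs $e_+$ with $e_-$, so
$\alpha_+ \alpha_- = p^4$ and $\ord(\alpha_-) \le 1$.  The primitive
part of the class of the plane
$v_0 + v_1 = v_2 + v_3 = v_4 + v_5 = 0$ is non-zero and has eigenvalue
$p^2$.  Therefore all the middle eigenvalues equal $p^2$.

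Next we locate the Hodge filtration of $X$.  The Berthelot--Ogus
isomorphism \cite[\S2]{bo} identifies the primitive de Rham cohomology
of $X_K$ with $D \otimes K$.  Our model agrees with the Fermat cubic
modulo the divided power ideal $p\cO_K$, so this isomorphism is given by
the Taylor series of the Gauss--Manin connection of the family
$F + sE/p$, taken at $s = 0$ and evaluated at $s = p$
\cite[Prop.~V.3.6.4]{berthelot}.  The line $\Fil^3$ of that family is
spanned by $\Res \Omega/(F + sE/p)^2$, and the connection acts by
differentiating under the residue.  Hence the line $\Fil^3$ of $X_K$ is
spanned by the vector \eqref{periods}.

Now let $u \in \End(V)$ commute with $\Gal(\bar K/K')$, where $K'/K$ is
finite.  Let $K'_0$ be the maximal unramified subfield of $K'$, and
$\sigma$ its Frobenius.  By the crystalline comparison theorem
\cite{faltings, tsuji}, $V$ is crystalline, and Fontaine's faithful
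functor takes it to $D \otimes K'_0$, with Frobenius
$\varphi \otimes \sigma$ and the filtration just described.  So $u$
induces a linear endomorphism of $D \otimes K'_0$ respecting these
structures, and it is enough to show that this is a scalar in $\Q_p$.
Its matrix entries satisfy
\[ \alpha_I\, \sigma(u_{IJ}) = u_{IJ}\, \alpha_J. \]
Comparing valuations, we see that $u$ multiplies $e_+$ and $e_-$ by
scalars $\lambda_+$ and $\lambda_-$ and preserves the span of the middle
vectors.  The same equation then shows that all entries lie in $\Q_p$.
Since $u$ preserves the line spanned by \eqref{periods}, and
$P_\emptyset \ne 0$, we have
\[ \sum_{|J| = 3} u_{IJ} P_J = \lambda_+ P_I \qquad \text{for } |I| = 3. \]
By linear independence, $u$ is multiplication by $\lambda_+$ on the
middle vectors.  The adjoint of $u$ for the cup product also commutes
with $\Gal(\bar K/K')$.  It acts by $\lambda_-$ on $e_+$ and by
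$\lambda_+$ on the middle vectors, so the same argument gives
$\lambda_- = \lambda_+$.

Finally, Hodge classes on $X \times X$ are motivated, hence absolute
Hodge, by Andr\'e's theorems \cite[Thms.~0.6.2 and 0.6.3]{andre}.  So an
endomorphism of the Hodge structure induces an endomorphism of $V$
commuting with an open subgroup of the Galois group, and must be a
scalar.
\end{proof}

In particular $X$ is not special, since orthogonal projection onto a
primitive Hodge class is not a scalar.  For this conclusion alone, one
can replace Andr\'e's theorems with the Hodge conjecture for $X$
\cite{zucker}.

\section{The explicit cubics}
\label{sec:equations}

\subsection{Proof of Theorem \ref{thm1}(b)}

We use the coordinates of \cite[\S4.1]{aa}, in which $m^\vee$ sends
$(a x_0 + b x_1 + c x_2)^6$ to
\[ 120\, (a^2 y_0 + ab\, y_1 + ac\, y_2 + b^2 y_3 + bc\, y_4 + c^2 y_5)^3. \]
Let $\zeta$ be a primitive fifth root of unity, let $\theta^5 = 7$, and
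put $\theta_i = \zeta^i \theta$ for $i = 0, \dotsc, 4$.  The average of
the numbers $\theta_i^k$ is $7^{k/5}$ if $5 \mid k$, and zero otherwise.
Expanding by the multinomial theorem, we find
\[ g_t = \frac15 \sum_{i=0}^4 \theta_i^{-3}
(x_0 + \theta_i x_1 + \theta_i^3 x_2)^6 - 343\, x_2^6 + 49t\, (x_0 + x_1)^6. \]
In the coordinates
\[ (z_0, \dotsc, z_5) = (y_0,\ y_1 + 7y_5,\ y_3,\ y_2,\ y_4,\ -7y_5), \]
the form $f_t = \frac1{120} m^\vee(g_t)$ is therefore
\begin{align*}
f_t &= \frac15 \sum_{i=0}^4 \theta_i^{-3}
\Bigl( \sum_{k=0}^4 \theta_i^k z_k \Bigr)^3
+ z_5^3 + 49t\, (z_0 + z_1 + z_2 + z_5)^3 \\
&= z_1^3 + 6 z_0 z_1 z_2 + 3 z_0^2 z_3
+ 21 (z_0 z_4^2 + 2 z_1 z_3 z_4 + z_2^2 z_4 + z_2 z_3^2) \\
&\qquad + z_5^3 + 49t\, (z_0 + z_1 + z_2 + z_5)^3.
\end{align*}
Let $\rho^3 = 5$, and change coordinates once more:
\[ v_i = \sum_{k=0}^4 \theta_i^{k-1} z_k \quad (0 \le i \le 4),
\qquad v_5 = \rho z_5. \]
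Then $5 z_k = \sum_{i=0}^4 \theta_i^{1-k} v_i$ for $k \le 4$, and
$5 z_5 = \rho^2 v_5$.  Hence
\begin{equation} \label{seven}
5 f_t = v_0^3 + \dotsb + v_5^3 + \tau\, (b_0 v_0 + \dotsb + b_5 v_5)^3,
\end{equation}
where
\[ \tau = \frac{49t}{25}, \qquad
b_i = \theta_i^{-1} + 1 + \theta_i \quad (0 \le i \le 4), \qquad
b_5 = \rho^2. \]

No $b_i$ is zero, so any six of the seven linear forms in \eqref{seven}
are independent.  An irreducible variety spanning $\check\P^5$ also
contains seven points with this property: choose them one at a time,
avoiding finitely many proper linear subspaces.  Any two such
configurations are projectively equivalent, so $f_t$ is apolar to a
translate of the variety.  This applies to the Veronese surface and the
quartic scroll.

The derivative of \eqref{seven} with respect to $v_0$ is a quadric of
rank 2, and $D_\rkthree$ consists of the smooth cubics with a derivative
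of rank at most 3 \cite[\S2]{rv}.  Finally, by adding small multiples of
the cubes of three linear forms coplanar with $v_0$, we see that $f_t$
is a limit of sums of ten cubes, four of which are coplanar.  Together
with the smoothness proved next, this gives part (b).

\subsection{Proof of Theorem \ref{thm1}(a)}

Take $p = 7$, and let
\[ M = \Q_7(\zeta, \theta), \qquad K = M(\rho). \]
As 7 has order 4 modulo 5, we have $[M : \Q_7] = 20$ and
\[ \cO_M / 7 = \F_7(\zeta)[\theta] / (\theta^5). \]
As 5 is not a cube modulo 7, we have $[K : M] = 3$.

Let $E = \tau (\sum b_i v_i)^3$.  Since $\ord(\tau) \ge 2$ and
$\ord(b_i) \ge -\frac15$, its coefficients lie in $7\cO_K$.  So $X_t$ is
smooth, and it remains to check the hypothesis of Proposition
\ref{criterion}.

The $k$th term of \eqref{periods} is
\[ \frac{(-\tau)^k}{k!} \sum_{|a| = 3k} \binom{3k}{a}\, b^a\, [a]. \]
Fix $I$ with $|I| = 3$, and put $b_I = \prod_{i \in I} b_i$.  The
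multi-indices contributing to $P_I$ are $a = \one_I + 3c$ with
$|c| = k-1$, and for these
\[ \tau^k b^a = \tau b_I \prod_i (\tau b_i^3)^{c_i}. \]
All six numbers $\tau b_i^3$ lie in $7\cO_M$, and $7^{k-1}/k!$ is
divisible by 7 for $k \ge 2$.  The term $k = 1$ contributes
$-6\tau b_I$.  Therefore
\begin{equation} \label{leading}
P_I \in -6\tau b_I\, (1 + 7\cO_M).
\end{equation}

Thus $P_I$ lies in $\rho^2 M$ if $5 \in I$, and in $M$ otherwise, so we
may treat these two groups of ten periods separately.  In the first
group, $b_I$ is $\rho^2\, b_i b_j$ with $0 \le i < j \le 4$.  In the
second, it is $b_0 \dotsm b_4 / (b_i b_j)$.  The elements
$\theta^2 b_i b_j$ are units of $\cO_M$.  After scaling a hypothetical
relation so that its coefficients are in $\Z_7$ and not all divisible
by 7, we see from \eqref{leading} that the following statement finishes
the proof.

\begin{prop}
The ten elements $\theta^2 b_i b_j$ of $\cO_M/7$, for
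$0 \le i < j \le 4$, are linearly independent over $\F_7$.  So are their
inverses.
\end{prop}

\begin{proof}
Each pair $\{i,j\}$ is uniquely $\{r-e, r+e\}$ with $r \in \Z/5$ and
$e \in \{1,2\}$.  Put $\eta_e = \zeta^e + \zeta^{-e}$.  Then
$\eta_1 + \eta_2 = -1$ and $\eta_e^2 = 1 - \eta_e$.  Moreover $\eta_1$
and $\eta_2$ are linearly independent over $\F_7$, because
$\zeta, \dotsc, \zeta^4$ are.  Multiplying out gives
\[ \theta^2\, b_{r-e}\, b_{r+e} = \zeta^{-2r}\, w_e(\zeta^r \theta), \]
where
\begin{align*}
w_e(x) &= 1 + \eta_e x - \eta_e x^2 + \eta_e x^3 + x^4, \\
w_e(x)^{-1} &= 1 - \eta_e x + x^2 + \eta_{3-e}\, x^3 + \dotsb.
\end{align*}
Given a relation with coefficients $c_{e,r} \in \F_7$, put
$C_e(x) = \sum_{r=0}^4 c_{e,r} x^r$.  For the first ten elements, the
coefficients of $1$, $\theta$, and $\theta^2$ give
\begin{gather*}
(C_1 + C_2)(\zeta^{-2}) = 0, \qquad
(\eta_1 C_1 + \eta_2 C_2)(\zeta^{-1}) = 0, \\
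\eta_1 C_1(1) + \eta_2 C_2(1) = 0.
\end{gather*}
For their inverses, the coefficients of $1$, $\theta$, and $\theta^3$
give
\begin{gather*}
(C_1 + C_2)(\zeta^2) = 0, \qquad
(\eta_1 C_1 + \eta_2 C_2)(\zeta^3) = 0, \\
\eta_2 C_1(1) + \eta_1 C_2(1) = 0.
\end{gather*}
The primitive fifth roots of unity are conjugate over $\F_7$.  So in
either case, the first equation shows that $C_1 + C_2$ vanishes at all
of them.  As $\eta_1 \ne \eta_2$, the second then shows that $C_1$ and
$C_2$ vanish at one of them, and hence at all.  The third shows that
$C_1(1) = C_2(1) = 0$.  Having degree at most 4, both polynomials are
zero.
\end{proof}

\section{The argument using fiber squares}
\label{sec:square}

From here on we work over $\C$, and cohomology has rational
coefficients.  Let $n \ge 2$ be even and $d \ge 3$.  Write
$\P^{n+1} = \P(W)$, so that $\Sym W$ acts on forms by differentiation
and is the homogeneous coordinate ring of $\check\P^{n+1}$.  Given
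$Z \subset \check\P^{n+1}$, let
\[ L = I_Z(d)^\perp \]
be the space of forms of degree $d$ apolar to $Z$.  It contains $\ell^d$
for every point $\ell \in Z$.  Let $B \subset L$ be the open set of
forms defining smooth hypersurfaces, which we assume to be non-empty.
Then $Z$ is not a subscheme of a hyperplane, since otherwise every
member of $L$ would be a cone.

Observe that $Z$ is split of type $(a,b)$ exactly when
$W = W' \oplus W''$, with summands of dimensions $a$ and $b$, and
$W' W'' \subset I_Z(2)$.  In that case every $f \in L$ is the sum of a
form on $W'$ and a form on $W''$.

We may assume that $Z$ is finite.  Indeed, by Krull's intersection
theorem, a form vanishing on every finite subscheme of $Z$ vanishes on
$Z$.  So some finite $Z' \subset Z$ has $I_{Z'}(d) = I_Z(d)$, and by
saturation the ideals agree in lower degrees too.  Replacing $Z$ with
$Z'$ thus changes neither $L$ nor the splittings.  If the support of $Z$
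spans, we can add points so that the support of $Z'$ does.

Let $A = H^0(Z, \cO_Z)$.  After trivializing $\cO_Z(1)$, we have
\[ W \subset A, \qquad L^\vee = \Sym^d W / I_Z(d) \subset A. \]
Up to the factor $d!$, evaluation at $w \in W$ is the functional
$w^d \in L^\vee$.  Let $U \subset \P(W)$ be the complement of the
hyperplanes $\ell = 0$ for $\ell \in Z$.  Its points are the elements of
$W$ that are units in $A$, up to scale, and the linear system $L$
defines the morphism
\[ \phi \colon U \to \P(L^\vee), \qquad w \mapsto w^d. \]

The $d$th roots of unity in $A$ are locally constant functions on $Z$,
so there are finitely many.  Let
\[ G = \{ \epsilon \in A : \epsilon^d = 1,\ \epsilon W = W \}. \]
This finite abelian group acts on $W$, preserving $U$ and every
$f \in L$.  Decompose $W$ into its eigenspaces,
\begin{equation} \label{eigenspaces}
W = W_1 \oplus \dotsb \oplus W_r.
\end{equation}
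If $i \ne j$, then $G$ acts on the product $W_i W_j \subset A$ by two
different characters, so the product is zero.  Hence any way of sorting
the summands into two non-empty groups gives a splitting of $Z$.  In
particular, if $Z$ is not split then $G$ consists of scalars.

Now consider
\[ R = \{ (w,w') \in U \times U : \phi(w) = \phi(w') \}. \]
If $(w,w') \in R$, then after rescaling we have $w' = \epsilon w$ with
$\epsilon^d = 1$.  For $\epsilon \notin G$, the condition
$\epsilon w \in W$ confines $w$ to a proper linear subspace of $W$.
Thus $R$ is the union of the graphs of the elements of $G$ and finitely
many graphs of maps defined on proper linear sections of $U$.

Let $X$ be the hypersurface defined by a point of $B$, let $h$ be its
hyperplane class, and put
\[ X^\circ = X \cap U, \qquad
N = \ker \bigl( H^n(X) \to H^n(X^\circ) \bigr), \qquad T = N^\perp. \]
By \cite[Cor.~8.2.8]{hodge3}, $N$ is the sum of the images of the Gysin
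maps
\begin{equation} \label{gysin}
H^{n-2}(\tilde Y_\ell) \to H^n(X), \qquad \ell \in Z,
\end{equation}
where $\tilde Y_\ell$ is a resolution of $Y_\ell = X \cap \{\ell = 0\}$.
It is a Hodge substructure containing $h^{n/2}$.  So $T$ is a Hodge
substructure of the primitive cohomology, the cup product is
non-degenerate on it, and $H^n(X) = N \oplus T$.  By Poincar\'e duality,
$T$ is the image of $H^n_c(X^\circ)$.  The group $G$ preserves $N$ and
$T$.

\begin{prop} \label{commutant}
Let $u \in \End H^n(X)$ commute with the monodromy action of $\pi_1(B)$.
Then there is an element $c \in \Q[G]$ such that
\[ (u\alpha, \beta) = (c\alpha, \beta) \qquad
\text{for all } \alpha, \beta \in T. \]
\end{prop}

\begin{proof}
For a smooth variety $S$, let $H^k_\pure(S)$ be the image of the
cohomology of a smooth compactification.  This is the weight $k$ part of
$H^k(S)$, and does not depend on the compactification
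\cite[Cor.~3.2.17]{hodge2}.  It is therefore functorial, and restriction
to a Zariski open subset is surjective on it.

Let $\mathcal Y \to B$ be the fiber square of the family of
hypersurfaces.  The endomorphism $u$ corresponds to a
monodromy-invariant class $\xi \in H^{2n}(X \times X)$.  By the global
invariant cycle theorem \cite[Thm.~4.1.1]{hodge2}, $\xi$ is the
restriction of a class in $H^{2n}_\pure(\mathcal Y)$.

Put $O = (U \times U) \setminus R$.  The two points of any pair in $O$
impose independent conditions on $L$, so
\[ \mathcal E = \{ (w,w',f) \in O \times L : f(w) = f(w') = 0 \} \]
is a vector bundle over $O$.  Since $O$ is open in an affine space, we
have
\[ H^{2n}_\pure(\mathcal E) = H^{2n}_\pure(O) = 0. \]
The subset of $\mathcal E$ where $f \in B$ is open in both $\mathcal E$
and $\mathcal Y$, and its $H^{2n}_\pure$ also vanishes.  It follows that
$\xi$ restricts to zero on $(X^\circ \times X^\circ) \setminus R$.

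As $X$ is irreducible and not a hyperplane, it meets each proper linear
subspace in dimension less than $n$.  So our description of $R$ shows
that $R \cap (X^\circ \times X^\circ)$ has dimension $n$, and that its
components of dimension $n$ are graphs of elements of $G$.  The
restriction of $\xi$ to $X^\circ \times X^\circ$ is therefore a rational
combination of the classes of these graphs.  If $\alpha, \beta \in T$,
then $\alpha \times \beta$ comes from
$H^{2n}_c(X^\circ \times X^\circ)$, so its pairing with $\xi$ depends
only on this restriction.  This gives the result.
\end{proof}

\begin{prop} \label{dichotomy}
Let $X$ be very general in $B$.
\begin{enumerate}
\item[(a)] The Hodge classes in $T$ form the image of an idempotent
endomorphism of $T$ induced by an element of $\Q[G]$.  In particular, if
$\Q[G]$ acts through a field, then either all classes in $T$ are Hodge
classes, or all Hodge classes in $H^n(X)$ lie in $N$.
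\item[(b)] If the support of $Z$ spans, then $N = \Q \cdot h^{n/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
On a very general fiber, the Hodge classes are the classes that remain
Hodge under all parallel transports.  So the space $\Hdg \subset H^n(X)$
of Hodge classes is stable under monodromy, and the orthogonal
projection $u$ onto it commutes with monodromy.  Since
\[ \Hdg = (\Hdg \cap N) \oplus (\Hdg \cap T), \]
this projection preserves $T$.  Now (a) follows from Proposition
\ref{commutant} and the non-degeneracy of the cup product on $T$.

If the support of $Z$ spans, then $L$ has no base points.  By Bertini's
theorem, the finitely many hyperplane sections $Y_\ell$ are smooth.  By
the Lefschetz hyperplane theorem, each map \eqref{gysin} then has image
$\Q \cdot h^{n/2}$.
\end{proof}

\section{The very general apolar hypersurface}
\label{sec:general}

\subsection{Proof of Theorem \ref{thm2}}

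We begin with the contribution of one hyperplane section.  The second
assertion below is due to Marquand and Viktorova
\cite[Thm.~1.5]{mv_defect}.  We include a short proof, which like theirs
projects from a singular point.

\begin{prop} \label{sections}
Let $Y$ be a hyperplane section of a smooth cubic fourfold $X$, and let
$\tilde Y$ be a resolution of $Y$.  Then the image of
$H^2(\tilde Y) \to H^4(X)$ is spanned by classes of surfaces in $Y$.  If
it is larger than $\Q \cdot h^2$, then $Y$ contains a plane or a cubic
scroll.
\end{prop}

\begin{proof}
If $Y$ is smooth, this is the Lefschetz hyperplane theorem.  In general
$Y$ has isolated singularities, because the Gauss map of $X$ is finite.
So a singular $Y$ either is a cone over a smooth cubic surface or has a
double point.  In both cases it is rational, so $H^2(\tilde Y)$ is
spanned by divisors, which proves the first assertion.  A cone contains
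planes.

Suppose then that $Y$ has a double point, and write its equation as
$y_0 q + c$, where $q$ and $c$ are coprime forms of degrees 2 and 3 in
the other four variables.  The open set $q \ne 0$ in $Y$ is isomorphic
to the complement of a quadric in $\P^3$, whose class group is finite.
So the class group of $Y$ is spanned over $\Q$ by the cones over the
components of the sextic curve $C = \{q = c = 0\}$.

If $C$ has one component, then the class of its cone in $X$ is a
multiple of $h^2$.  The cone over a plane cubic component is a linear
section of $X$, so it has class $h^2$.  Thus if the image is larger than
$\Q \cdot h^2$, then $C$ has several components, not all of which are
plane cubics.  By degree, one of them is a line, a conic, or a twisted
cubic.  Its cone is then a plane, a quadric surface, or a cubic scroll,
and a quadric surface in $Y$ is residual to a plane.
\end{proof}

Let us check that the conditions in Theorem \ref{thm2} are sufficient.
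A smooth cubic containing a plane or a smooth cubic scroll lies in
$\cC_8$ or $\cC_{12}$ \cite[\S4.1]{hassett}.  The equations
\[ y_5 = 0, \qquad \operatorname{rank} \begin{pmatrix}
y_0 & y_1 & y_2 + s y_4 \\ y_1 & y_2 & y_3 \end{pmatrix} \le 1 \]
generate the ideal of a cone over a twisted cubic for $s = 0$, and of a
smooth scroll for $s \ne 0$.  A cubic containing the cone is therefore a
limit of cubics containing smooth scrolls, and lies in $\cC_{12}$ too.
This deals with condition (b).

In case (a), the equation of $X$ is a sum $f' + f''$ of forms in
separate variables.  For type $(2,4)$, the join of a root of $f'$ and a
line on the cubic surface $f'' = 0$ is a plane in $X$.  For type
$(3,3)$, take a flex line of each plane cubic.  On the span of these two
lines, the equation of $X$ is a sum of two cubes, so it again vanishes
on a plane.  We have shown that
\begin{equation} \label{containment}
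\text{either (a) or (b) implies } X \in \cC_8 \cup \cC_{12}.
\end{equation}

Conversely, suppose that (a) fails, and take $Z$ to be finite as in
\S\ref{sec:square}.  No subset of the summands in \eqref{eigenspaces}
has total dimension 2, 3, or 4.  So either there is one summand, or
there are two, of dimensions 5 and 1.  In the first case $G$ acts
trivially on $X$.  In the second, $X$ has an equation
$f'(y_0, \dotsc, y_4) + y_5^3$, and $G$ acts through the group of order
3 that scales $y_5$.  The quotient is $\P^4$, so a generator $\gamma$
satisfies $\gamma^2 + \gamma + 1 = 0$ on the primitive cohomology.  In
both cases $\Q[G]$ acts on $T$ through a field.

By Proposition \ref{sections}, $N$ is of type $(2,2)$.  Since
$H^{3,1}(X) \ne 0$, not every class in $T$ is a Hodge class.  By
Proposition \ref{dichotomy}(a), the Hodge classes of $X$ are then
exactly the elements of $N$.  If $X$ is special, one of the maps
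\eqref{gysin} must have image larger than $\Q \cdot h^2$, and
Proposition \ref{sections} gives condition (b).  If the support of $Z$
spans, then $X$ is not special, by Proposition \ref{dichotomy}(b).
Lastly, a reduced $Z$ with a smooth apolar cubic has spanning support,
because it is not a subscheme of a hyperplane. \qed

\subsection{Proof of Theorem \ref{thm3}}

Suppose that a Noether--Lefschetz divisor $\cC$ is defined by apolarity,
and let $Z$ be a member of the defining collection that has a smooth
apolar cubic.  Every such cubic is special.  By Theorem \ref{thm2} and
\eqref{containment}, the very general one lies in the closed set
$\cC_8 \cup \cC_{12}$, so they all do.  Hence
$\cC \subset \cC_8 \cup \cC_{12}$, and $\cC$ is one of these two
divisors.

If every member of the collection is reduced, then every such $Z$ is
split of type $(2,4)$ or $(3,3)$.  The corresponding cubics are
determined by a cubic surface or by two plane cubics, so they have at
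most four moduli and cannot be dense in a divisor.

It remains to produce $\cC_8$ and $\cC_{12}$.  Let $\Sigma$ be a plane
or a smooth cubic scroll in the hyperplane $y_0 = 0$, and let $L$ be the
space of cubic forms vanishing on $\Sigma$.  Since $L$ contains every
multiple of $y_0$, its annihilator $L^\perp \subset \Sym^3 W$ involves
only $\partial_1, \dotsc, \partial_5$.  Let
\[ I = (L^\perp) + (\partial_1, \dotsc, \partial_5)^4. \]
Then $\partial_0$ is not a zero divisor modulo $I$, so $I$ is saturated.
It defines a subscheme $Z$ supported at the point $[y_0]$, with
$I_Z(3) = L^\perp$.  The cubics apolar to $Z$ are thus exactly those
containing $\Sigma$, and the smooth ones are dense in $\cC_8$ or
$\cC_{12}$, respectively. \qed

\subsection{Proof of Theorem \ref{thm4}}

Again take $Z$ to be finite.  As $Z$ is not split, $G$ consists of
scalars.  By Proposition \ref{dichotomy}, it is enough to show that for
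very general $X$, some class in $T$ is not a Hodge class.  We will use a
vanishing cycle.

\begin{prop} \label{node}
If $Z$ is not split and $B \ne \emptyset$, then some $f \in L$ has an
ordinary double point in $U$.
\end{prop}

\begin{proof}
Let $\Phi$ be the closure of $\phi(U)$.  By our description of $R$, the
map $\phi$ is birational onto $\Phi$.  By projective duality
\cite[Ch.~1, \S\S1 and 5]{gkz}, either a general tangent hyperplane cuts
$\Phi$ with an ordinary double point at the point of contact, or $\Phi$
is covered by lines.  The first alternative is what we want, so suppose
that the second holds.

Let $w$ be general, so that $\phi$ is a local isomorphism onto $\Phi$
near $w$.  A line on $\Phi$ through $\phi(w)$ can be written as
$w^d (1 + sc)$, where $s$ is a parameter and $c \in A$ is not a scalar.
Lifting it through $\phi$, we find that
\[ w\, (1 + sc)^{1/d} \in W \]
for all small $s$.  None of the binomial coefficients $\binom{1/d}{k}$
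is zero, so
\[ w \cdot \C[c] \subset W. \]

The finite algebra $\C[c] \subset A$ has dimension at least 2.  So it
contains either an element $e \ne 0$ with $e^2 = 0$, or an idempotent
$e \ne 0, 1$.  In the first case, $w' = ew$ is a non-zero element of $W$
with $(w')^{d-1} W = 0$ in $A$, since $d \ge 3$.  This says that every
$f \in L$ is singular at $w'$, contradicting $B \ne \emptyset$.

So for general $w$, there is an idempotent $e \ne 0, 1$ with $ew \in W$.
As $A$ has only finitely many idempotents, one of them satisfies
$eW \subset W$.  Then $W = eW \oplus (1-e)W$, and both summands are
non-zero because $W$ contains a unit.  This is a splitting of $Z$, which
is again a contradiction.
\end{proof}

Fix $\ell \in Z$, and work in the affine chart $\ell = 1$, which
contains $U$.  Take a member of $B$ close to the form given by
Proposition \ref{node}.  As a function on the chart, it has a
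non-degenerate critical point in $U$.  Subtracting a multiple of
$\ell^d$, we obtain $f \in L$ with an ordinary double point in $U$, such
that the hypersurfaces
\[ X_s = \{ f = s \ell^d \} \]
are smooth for small $s \ne 0$.  Let $\delta_s \subset X_s^\circ$ be the
vanishing sphere.  It is compact, so its class lies in $T$.

Let $dy$ be the standard volume form on the chart.  By the Morse lemma,
\[ \int_{\delta_s} \Res \frac{dy}{f - s}
= s^{(n-1)/2} (c_0 + c_1 s + \dotsb), \qquad c_0 \ne 0. \]
Put $k = n/2$.  The exponent $(n-1)/2$ is not an integer, so
differentiating $k-1$ times gives
\[ \int_{\delta_s} \Res \frac{dy}{(f - s)^k} \ne 0 \]
for small $s \ne 0$.  Our assumption on $(n,d)$ says that
$kd \ge n+2$, so the form $dy/(f-s)^k$ has no pole along $\ell = 0$.  By
\cite{griffiths}, its residue therefore lies in
$\Fil^{n/2+1} H^n(X_s,\C)$, which is orthogonal to every Hodge class.
Thus $\delta_s$ is not a Hodge class.

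For all members of $B$ in an analytic neighborhood of $X_s$, the sphere
deforms to a compact cycle inside $U$, and its class is still not a
Hodge class.  This neighborhood contains very general points, which
completes the proof. \qed

\section{Rational points and further remarks}
\label{sec:remarks}

The cubics of Theorem \ref{thm1} become apolar to a given irreducible
spanning variety after a complex change of coordinates.  If one wants to
keep the coordinates fixed, Theorem \ref{thm2} still gives many examples
over number fields, by an argument going back to Terasoma
\cite{terasoma}.

\begin{prop}
Let $Z \subset \check\P^5$ be defined over a number field
$k \subset \C$, and suppose that $Z_\C$ has a smooth apolar cubic and
satisfies neither condition of Theorem \ref{thm2}.  Then the special
cubics form a thin subset of $B(k)$.  In particular, the non-special
cubics defined over $k$ are Zariski dense in $L$.
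\end{prop}

\begin{proof}
By Serre's form of Hilbert irreducibility \cite[\S10.6]{serre}, for $X$
outside a thin set, the image of $\Gal(\bar k/k)$ acting on
$H^4_\et(X_{\bar k}, \Q_7(2))$ equals that of the arithmetic fundamental
group of $B$.  The Hodge classes of $X$ are algebraic \cite{zucker}, so
their span is stable under Galois, and hence under monodromy.  The
integral ones form a definite lattice, so monodromy acts on them through
a finite group.  By the theorem of the fixed part \cite[\S4.1]{hodge2},
applied on a finite cover of $B$, they remain Hodge classes on every
fiber.  By Theorem \ref{thm2}, they are multiples of $h^2$.
\end{proof}

We close with three comments on the scope of the theorems.

\begin{itemize}
\setlength \itemsep {4pt}
\item Theorem \ref{thm1}(a) holds for all but finitely many
$t \in \Q$.  Indeed, by Cadoret and Tamagawa \cite[Thm.~1.1]{ct}, for
all but finitely many $t$ the 7-adic Galois image is open in the
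arithmetic monodromy group of the pencil.  Proposition \ref{criterion},
applied at $t = 1$, shows that only scalars commute with an open
subgroup of that group.  We have not determined the exceptional values
of $t$.  They include $t = 0$, which gives the Fermat cubic.

\item Condition (b) of Theorem \ref{thm2} is a condition on the linear
system cut out by $L$ on a hyperplane.  The construction in the proof of
Theorem \ref{thm3} applies to any space of cubic forms containing all
multiples of $y_0$.  So every linear system of cubic threefolds arises
in this way, even from a subscheme supported at one point.

\item The hypothesis that $Z$ is not split cannot be removed from
Theorem \ref{thm4}: the smooth hypersurfaces apolar to $n+2$ independent
points are Fermat hypersurfaces, which contain linear spaces of
dimension $n/2$.  For split $Z$, Proposition \ref{dichotomy}(a) still
applies.  It shows that the Hodge classes in $T$ are spanned by those
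rational isotypic components for $G$ that are purely of type
$(n/2,n/2)$.
\end{itemize}

\end{document}
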